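\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\bR{{\mathbb R}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\bE{{\mathbb E}}
\def\0{{\mathbf 0}}
\def\calP{{\mathcal P}}
\def\calX{{\mathcal X}}
\def\calT{{\mathcal T}}
\DeclareMathOperator{\slope}{sl}
\DeclareMathOperator{\ang}{ang}

\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hfill$\square$\par\medskip}

\begin{document}

\title[The interface between two PNG droplets]{On the direction of the interface between two PNG droplets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coletti and Pimentel proved that, in the polynuclear growth model with external sources of intensities $\lambda$ and $\rho$, $\lambda\rho\leq 1$, almost surely every $\beta$-path has an asymptotic direction. The interface between two colliding droplets is such a path. We give a short self-contained proof. Its probabilistic ingredients are Burke's theorem for the Hammersley process, which takes a few lines, and the law of large numbers for Poisson variables. The same construction gives the law of the speed of the second-class particle and, with one exponential moment identity, the upper bound $2/3$ for the fluctuation exponent.
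\end{abstract}

\maketitle

\section{Introduction}

When two clusters grow side by side, the \emph{competition interface} that separates them tends to follow a characteristic of the macroscopic equation. In a rarefaction front many characteristics leave the origin. The difficulty is then to show that the interface keeps to one of them, instead of drifting slowly from one to another. This was done by Mountford and Guiol \cite{mg} for the second-class particle in the exclusion process, and by Ferrari and Pimentel \cite{fp} and Ferrari, Martin and Pimentel \cite{fmp} for lattice last-passage percolation.

Coletti and Pimentel \cite{cp} treated the \emph{polynuclear growth} (PNG) model, and their theorem covers at once a whole family of interfaces, the $\beta$-paths. Their proof feeds the tail estimates of Baik and Rains \cite{br}, which come from Riemann--Hilbert analysis, into the straightness argument of Newman \cite{n} and W\"uthrich \cite{w}. It also uses the strong law of Cator and Groeneboom \cite{cg} for stationary second-class particles. We know of no other proof of their theorem. For lattice models there is now a softer route, due to Georgiou, Rassoul-Agha and Sepp\"al\"ainen \cite{grs,s} (see also \cite{dh}). There one builds stationary processes, combines them with the shape theorem to obtain Busemann functions, and derives from these the directions of infinite geodesics and of the interface.

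Here we prove the theorem of \cite{cp} from the stationary process alone. By Burke's theorem, the nucleation points of the model can be regarded as the collision points of an auxiliary stationary model. Let $L$ and $H$ be the two height functions. The points where $L-H$ is maximal form an infinite set, which has a prescribed direction by the law of large numbers. A $\beta$-path can cross this set in one direction only, so it cannot oscillate. We need no fluctuation estimate, no shape theorem for $L$, no Busemann limit, and no uniqueness, ordering or coalescence of geodesics.

The ingredients have a history. Burke's theorem and the comparison of two stationary profiles are from \cite{cg}. The resulting duality between stationary interfaces and geodesics is remarked on in \cite{cp} and is exploited on the lattice in \cite{fmp,p}. The function $H$ stands in for a Busemann function, and the use of directed geodesics as barriers is familiar from the works above. Cator and Pimentel \cite{cap} found the law of the speed by maximizing the initial profile minus a Busemann function; see \cite{rv} for interfaces in the directed landscape. Our contribution is the shortcut: we obtain $H$ directly from Burke's theorem and use the whole set of maximizers of $L-H$ as the barrier.

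We now describe the models. The four theorems below are those of \cite{cp}, with the same numbering. The main one is Theorem \ref{path}.

\subsection{Two-type polynuclear growth}
Nucleations occur in the cone $\{|z|\leq s\}$ of the $(z,s)$-space-time. They form three independent Poisson processes: one of intensity $1$ in the interior, and two of intensities $\lambda\geq0$ and $\rho\geq 0$ per unit length on the half-lines $\{z=s\}$ and $\{z=-s\}$. The surface is initially flat. Each nucleation starts an island of unit height on top of it, whose edges move outwards at speed $1$, and islands in the same layer merge when they meet.

Give the substrate type $1$ on $\{z<0\}$ and type $2$ on $\{z>0\}$. An island inherits the type of the material on which it is born, and edges of different types stop when they meet. Let $\varphi_n$ and $\sigma_n$ be the place and time at which the two types meet in layer $n$, with $\varphi_0=\sigma_0=0$. Put $\varphi(s)=\varphi_n$ for $\sigma_n\leq s<\sigma_{n+1}$.

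\begin{theorem}\label{png}
If $\lambda\rho\leq 1$ then, almost surely, $\varphi(s)/s$ converges as $s\to\infty$ to a limit
\[
W\in\Big[\frac{\rho^2-1}{\rho^2+1},\frac{1-\lambda^2}{1+\lambda^2}\Big]\,.
\]
\end{theorem}

\subsection{Last-passage percolation and $\beta$-paths}
Change coordinates by $z=(x-t)/\sqrt2$ and $s=(x+t)/\sqrt 2$. The nucleations become $\omega=\calP\cup\calX\cup\calT$, where $\calP$ has intensity $1$ in the open quadrant, the \emph{sources} $\calX$ have intensity $\lambda$ on the $x$-axis, and the \emph{sinks} $\calT$ have intensity $\rho$ on the $t$-axis. Almost surely no two points of $\omega$ share a nonzero coordinate, and we always assume this.

For $P=(P(1),P(2))$ and $Q$ in $\bR_+^2$, write $P\prec Q$ if $P(i)\leq Q(i)$ for $i=1,2$, and $P\ll Q$ if both inequalities are strict. The slope of $P\neq\0$ is $\slope(P)=P(2)/P(1)\in[0,\infty]$, and we set $1/0=\infty$. The \emph{last-passage time} $L(Q)$ is the largest size of a $\prec$-chain of points of $\omega$ in the box $[\0,Q]$. It equals the PNG height at $Q$ \cite{ps}.

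The \emph{points of level $n$} are the points of $\omega$ at which $L=n$. No two of them are comparable, and we list them from upper left to lower right. They are the minimal points of $\{L\geq n\}$. The boundary of this set relative to $\bR_+^2$ is a staircase, the $n$-th \emph{level line}. If $U$ and $U'$ are consecutive points of level $n$, the corner $(U'(1),U(2))$ between them is a \emph{$\beta$-point} of level $n$. It marks a collision of two islands in layer $n$. A \emph{$\beta$-path} is a sequence $P_1\prec P_2\prec\cdots$ in which $P_n$ is a $\beta$-point of level $n$.

\begin{theorem}\label{path}
If $\lambda\rho\leq 1$ then, almost surely, for every $\beta$-path $(P_n)_{n\geq1}$ the limit
\[
V=(\cos\theta,\sin\theta)=\lim_{n\to\infty}\frac{P_n}{|P_n|}
\]
exists, and $\lambda^2\leq\tan\theta\leq\rho^{-2}$.
\end{theorem}

Let $\ang(P,V)$ denote the angle between the vectors $P$ and $V$.

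\begin{theorem}\label{fluctuation}
If $\lambda\rho<1$ and $\delta\in(0,1/3)$ then, almost surely, every $\beta$-path satisfies $\ang(P_n,V)\leq|P_n|^{-\delta}$ for all large $n$.
\end{theorem}

\subsection{The second-class particle}
With $t$ as time, the level lines are the trajectories of the particles in the Hammersley process with sources and sinks \cite{ad,g}. Suppose that $\rho>0$. The \emph{second-class particle} $X_t$ starts at $0$. Whenever a particle jumps onto or over it, it moves to the place which that particle has left. Thus $X_t=P_n(1)$ for $P_n(2)\leq t<P_{n+1}(2)$, where $P_0=\0$ and $P_{n+1}$ is the $\beta$-point between the consecutive points $U,U'$ of level $n+1$ with
\begin{equation}\label{second}
U(1)\leq P_n(1)<U'(1)\,.
\end{equation}
The sequence $(P_n)_{n\geq1}$ is a $\beta$-path. The limit law below was also found by Cator and Dobrynin \cite{cd}.

\begin{theorem}\label{speed}
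If $\rho>0$ and $\lambda\rho<1$ then $X_t/t$ converges almost surely to a random variable $Z\in(\rho^2,\lambda^{-2})$, and
\[
\bP(Z\leq r)=\frac{\rho^{-1}-r^{-1/2}}{\rho^{-1}-\lambda}\qquad\mbox{for }\rho^2<r<\lambda^{-2}\,.
\]
\end{theorem}

\subsection*{Overview}
In Section \ref{Sstat} we prove Burke's theorem and confine the $\beta$-paths between the slopes $\lambda^2$ and $\rho^{-2}$, which settles the case $\lambda\rho=1$. In Sections \ref{Sbar} and \ref{Sconv} we build the barriers and finish the proof of Theorem \ref{path}. The rest of the paper is not needed for that proof: Section \ref{Scons} deduces Theorems \ref{png} and \ref{speed}, and Section \ref{Sfluc} proves Theorem \ref{fluctuation}.

\section{Stationary growth}\label{Sstat}

\subsection{Burke's theorem and the macroscopic profile}
Independently of $\calP$, take Poisson processes of sources $\calX_a$ and of sinks $\calT_b$ of all intensities $a,b\geq0$, increasing in $a$ and $b$, with $\calX_\lambda=\calX$ and $\calT_\rho=\calT$. Let $L_{a,b}$ be the last-passage time for $\calP\cup\calX_a\cup\calT_b$, so that $L=L_{\lambda,\rho}$. It is nondecreasing in $a$ and $b$. A chain cannot contain both a source and a sink, so
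\begin{equation}\label{max}
L_{a,b}=\max\{L_{a,0},L_{0,b}\}\,.
\end{equation}

For $a>0$, the \emph{$a$-stationary model} is the one with intensities $(a,1/a)$. The next lemma is the Burke theorem of Cator and Groeneboom \cite{cg}. We prove it by computing a density, a method used for more general line systems in \cite{bces}.

\begin{lemma}\label{burke}
In the $a$-stationary model, the law of the level lines in a box $[0,x]\times[0,t]$ is invariant under the half-turn about the centre of the box. In particular, the $\beta$-points, the crossings of the top side and the crossings of the right side are Poisson processes of intensities $1$, $a$ and $1/a$.
\end{lemma}

\begin{proofof}{Lemma \ref{burke}}
The level lines in the box form a finite family of disjoint down-right staircases, each running from the left or top side to the bottom or right side. Every such family in general position comes from exactly one point configuration, made of its lower left corners and its ends on the bottom and left sides. Let $N_{\rm b},N_{\rm l},N_{\rm t},N_{\rm r}$ count the ends on the bottom, left, top and right sides. Counting the lines gives
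\begin{equation}\label{count}
L_{a,1/a}(x,t)=N_{\rm l}+N_{\rm t}=N_{\rm b}+N_{\rm r}\,.
\end{equation}

Describe a family by its pattern (the picture up to increasing changes of the two coordinates), the ordered abscissas of its vertical segments, and the ordered heights of its horizontal segments. These numbers are exactly the nonzero coordinates of the Poisson points. So, on each pattern, the law has the constant Lebesgue density
\[
e^{-xt-ax-t/a}\,a^{N_{\rm b}-N_{\rm l}}\,.
\]
The half-turn permutes the patterns, preserves Lebesgue measure, and replaces $N_{\rm b}-N_{\rm l}$ by $N_{\rm t}-N_{\rm r}$. These are equal by \eqref{count}, which proves the invariance. The half-turn exchanges the interior points, sources and sinks with the $\beta$-points, top crossings and right crossings, respectively.
\end{proofof}

By \eqref{count}, $L_{a,1/a}(x,t)$ is the sum of two Poisson variables with means $t/a$ and $ax$. Apply the Chernoff bound to each, the Borel--Cantelli lemma at the integer points, and monotonicity in between. This gives, almost surely,
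\begin{equation}\label{lln}
L_{a,1/a}(x,t)=ax+t/a+o(x+t)\qquad\mbox{as }x+t\to\infty\,.
\end{equation}
We say that a function with these asymptotics \emph{has profile $a$}. We shall use \eqref{lln} for countably many $a$ only.

\begin{lemma}\label{compare}
Let $f$ have profile $a$ and $g$ have profile $b$. Suppose that $|Q_n|\to\infty$ and $f(Q_n)\leq g(Q_n)$ for all large $n$. If $b<a$ then $\liminf\slope(Q_n)\geq ab$, and if $b>a$ then $\limsup\slope(Q_n)\leq ab$.
\end{lemma}

\begin{proofof}{Lemma \ref{compare}}
The hypothesis gives $(a-b)\big(ab\,Q_n(1)-Q_n(2)\big)\leq o(|Q_n|)$.
\end{proofof}

\subsection{Bounds for the slope of a $\beta$-path}
Let $P$ be the $\beta$-point between the consecutive points $U,U'$ of level $n$. A point $R$ of level $n$ is of one of two kinds:
\begin{itemize}
\item $R$ comes no later than $U$. Then $R(1)<P(1)$ and $R(2)\geq P(2)$, so $\slope(R)>\slope(P)$. We say that $R$ is \emph{above} $P$.
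\item $R$ comes no earlier than $U'$. Then $R(1)\geq P(1)$ and $R(2)<P(2)$, so $\slope(R)<\slope(P)$. We say that $R$ is \emph{below} $P$.
\end{itemize}
The only points of level $n$ in $[\0,P]$ are $U$ and $U'$, and a point of higher level in this box would share a nonzero coordinate with one of them. Hence
\begin{equation}\label{beta}
L(P)=n\,,\qquad\mbox{and}\qquad L(Q)<n\ \mbox{ for all }Q\ll P\,.
\end{equation}
In particular every $\beta$-path goes to infinity.

A \emph{parent} of a point $Q$ of level $n+1$ is a point $R\prec Q$ of level $n$. We regard the origin as the only point of level $0$, so that every point of $\omega$ has at least one parent. The next lemma is a one-step form of the enclosure of a $\beta$-path by geodesics in \cite{cp}.

\begin{lemma}\label{parent}
Let $(P_n)$ be a $\beta$-path and $n\geq1$. A point $Q$ of level $n+1$ above $P_{n+1}$ has a parent above $P_n$. The same holds with ``below'' in place of ``above''.
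\end{lemma}

\begin{proofof}{Lemma \ref{parent}}
Take any parent $R$ of $Q$, and suppose that it is below $P_n$. Then $Q(1)\geq R(1)\geq P_n(1)$ and $Q(2)\geq P_{n+1}(2)\geq P_n(2)$, so $P_n\prec Q$. Both points that define $P_n$ are therefore parents of $Q$, and one of them is above $P_n$. The second claim follows by exchanging the axes.
\end{proofof}

\begin{proposition}\label{range}
If $\lambda\rho\leq1$ then, almost surely, every $\beta$-path satisfies
\[
\lambda^2\leq\liminf_{n\to\infty}\slope(P_n)\leq\limsup_{n\to\infty}\slope(P_n)\leq\rho^{-2}\,.
\]
\end{proposition}

\begin{proofof}{Proposition \ref{range}}
By symmetry it suffices to prove the first inequality, and we may assume that $\lambda>0$. Start from the upper of the two points that define $P_n$ and apply Lemma \ref{parent} repeatedly. This gives a chain of $n$ points in $[\0,P_n]$ whose first point is above $P_1$. Such a chain contains no source, so
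\[
L_{\lambda,0}(P_n)\leq L(P_n)=n\leq L_{0,\rho}(P_n)\leq L_{0,1/\lambda}(P_n)\,.
\]
By \eqref{max}, for every rational $b\in(0,\lambda)$,
\[
L_{\lambda,1/\lambda}(P_n)=L_{0,1/\lambda}(P_n)\leq L_{b,1/b}(P_n)\,.
\]
Lemma \ref{compare} gives $\liminf\slope(P_n)\geq\lambda b$. Let $b\uparrow\lambda$.
\end{proofof}

\section{The rarefaction regime}\label{Sfan}

\subsection{Barriers}\label{Sbar}
Let $\lambda\rho<1$ and let $a\in(\lambda,1/\rho)$ be rational. By Lemma \ref{burke}, the set of $\beta$-points of the $a$-stationary model has the same law as $\calP$. So we can construct an auxiliary $a$-stationary model \emph{whose set of $\beta$-points is $\calP$}: sample it, with fresh randomness, from its conditional law given the $\beta$-points. It is independent of the sources and sinks introduced so far. Let $H=H_a$ be its last-passage time. By \eqref{lln}, $H$ has profile $a$.

\begin{lemma}\label{dual}
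Let $Q\in\bR_+^2$. Then $H(R)\geq H(Q)+1$ for every $R\in\calP$ with $Q\ll R$, and equality holds for at least one such $R$.
\end{lemma}

\begin{proofof}{Lemma \ref{dual}}
The inequality is \eqref{beta} for the auxiliary model. Let $n=H(Q)+1$. The auxiliary points of level $n$ form a finite list, which runs from the $n$-th auxiliary sink to the $n$-th auxiliary source. Let $U$ be the last of them with $U(1)\leq Q(1)$. Since $H(Q)<n$, we have $U(2)>Q(2)$. So $U$ is not the source, and the next point $U'$ has $U'(1)>Q(1)$. Take for $R$ the $\beta$-point between $U$ and $U'$.
\end{proofof}

From now on, levels, parents, sources and sinks refer to the original model.

\begin{proposition}\label{barrier}
Almost surely there is a set $K_a\subset\omega\cup\{\0\}$ such that:
\begin{enumerate}
\item[(i)] every parent of a point of $K_a$ is in $K_a$;
\item[(ii)] $K_a$ contains a point of every level;
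\item[(iii)] $\slope(Q)\to a^2$ as $|Q|\to\infty$ in $K_a$.
\end{enumerate}
\end{proposition}

\begin{proofof}{Proposition \ref{barrier}}
Put $D=L-H$. If $Q$ is a parent of $R\in\calP$ then $Q\ll R$, and Lemma \ref{dual} gives
\begin{equation}\label{mono}
D(Q)\geq D(R)\,.
\end{equation}
Passing to parents leads from any point to the axes, and $D\to-\infty$ along both axes because $\lambda<a$ and $\rho<1/a$. Hence $D$ attains a maximum $M\geq D(\0)=0$ on $\omega\cup\{\0\}$, and only finitely many maximizers lie on the axes.

Let $K_a$ consist of the maximizers and their ancestors (parents, parents of parents, and so on). Then (i) holds. If $Q$ is a maximizer, the equality case of Lemma \ref{dual} gives $R\in\calP$ with $H(R)=H(Q)+1$ and $L(R)\geq L(Q)+1$. So $R$ is a maximizer on the next level, and (ii) follows.

By \eqref{mono}, a point of $K_a$ that is not a maximizer lies on an axis and precedes a maximizer on that axis. Thus all but finitely many $Q\in K_a$ are maximizers, and these satisfy
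\[
H(Q)\leq L(Q)\leq L_{b,1/b}(Q)\qquad\mbox{for all }b\in(\lambda,1/\rho)\,.
\]
Lemma \ref{compare}, with rational $b\uparrow a$ and $b\downarrow a$, gives (iii).
\end{proofof}

\subsection{Convergence of $\beta$-paths}\label{Sconv}
We can now prove the main theorem.

\begin{proofof}{Theorem \ref{path}}
For $\lambda\rho=1$ this is Proposition \ref{range}. Let $\lambda\rho<1$, and work on the event where Proposition \ref{range} holds and Proposition \ref{barrier} holds for all rational $a\in(\lambda,1/\rho)$. For every $\beta$-path and every such $a$,
\begin{equation}\label{trap}
\liminf_{k\to\infty}\slope(P_k)<a^2\quad\Longrightarrow\quad
\mbox{for all $n\geq1$, $K_a$ has a point of level $n$ above $P_n$.}
\end{equation}
Indeed, (ii) and (iii) give such a point for infinitely many $n$, and the property passes from $n+1$ to $n$ by Lemma \ref{parent} and (i).

By (iii), the conclusion of \eqref{trap} implies $\limsup\slope(P_n)\leq a^2$. So no such $a^2$ lies strictly between the lower and upper limits of $\slope(P_n)$. Both limits belong to $[\lambda^2,\rho^{-2}]$ by Proposition \ref{range}, and therefore they are equal.
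\end{proofof}

\subsection{The competition interface and the second-class particle}\label{Scons}
Theorems \ref{png} and \ref{speed} are stated in continuous time, so we must check that the steps of a $\beta$-path are small. We first record the law of $M$. The processes $D(\cdot,0)$ and $D(0,\cdot)$ are independent simple random walks in continuous time. They jump up at rates $\lambda$ and $\rho$, and down at rates $a$ and $1/a$. Their maxima $M_1$ and $M_2$ are thus independent, and
\begin{equation}\label{geom}
\bP(M_1\geq k)=(\lambda/a)^k\,,\qquad\bP(M_2\geq k)=(\rho a)^k\,,\qquad M=\max\{M_1,M_2\}\,.
\end{equation}

\begin{lemma}\label{interior}
If $\lambda\rho<1$ then, almost surely, every $\beta$-path has $\lambda^2<\tan\theta<\rho^{-2}$. If $\lambda\rho\leq1$ then, almost surely, every $\beta$-path has $|P_{n+1}|/|P_n|\to1$.
\end{lemma}

\begin{proofof}{Lemma \ref{interior}}
Let $\lambda\rho<1$ and $\epsilon>0$. Suppose that some $\beta$-path has $\tan\theta=\lambda^2$ and $P_1(2)>\epsilon$. By \eqref{trap}, each $K_a$ has a point $Q$ of level $1$ with $Q(2)>\epsilon$. If $Q$ is a sink, then $Q$ or a later sink is a maximizer. If $Q\in\calP$, then $D(0,\epsilon)\geq D(Q)=M$ by Lemma \ref{dual}. In both cases
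\[
\sup_{t\geq\epsilon}D(0,t)\geq M_1\,.
\]
The probability of this event tends to $0$ as $a\downarrow\lambda$. Indeed, if $\lambda>0$ then $M_1\to\infty$ in probability while $M_2$ stays tight. If $\lambda=0$, the left side is $D(0,\epsilon)$ plus a copy of $M_2$, and it tends to $-\infty$ in probability. Letting $\epsilon\downarrow0$ and exchanging the axes proves the first claim.

So, whenever $\lambda\rho\leq1$, both coordinates of $V$ are positive. Also
\[
P_{n+1}-P_n=(|P_{n+1}|-|P_n|)V+o(|P_{n+1}|)\,.
\]
If $|P_{n+1}|/|P_n|\not\to1$, then for some $c>0$ and infinitely many $n$ the rectangle $\{Q:P_n\ll Q\ll P_{n+1}\}$ contains a square of side $c|P_{n+1}|$. By \eqref{beta}, this rectangle contains no point of $\calP$. But by the Borel--Cantelli lemma, almost surely, for every $c>0$ and all large $r$, every square of side $cr$ in $[0,r]^2$ meets $\calP$.
\end{proofof}

\begin{proofof}{Theorem \ref{png}}
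Let $P_n$ be the point $(\varphi_n,\sigma_n)$ in the coordinates $(x,t)$. As observed in \cite{cp}, these points form a $\beta$-path. Indeed, $P_{n+1}$ is the $\beta$-point between the last point $U$ of level $n+1$ with $z<\varphi_n$ and the first one $U'$ with $z>\varphi_n$. By \eqref{beta} neither lies in $[\0,P_n]$, which forces $U(2)>P_n(2)$ and $U'(1)>P_n(1)$. Theorem \ref{path} and Lemma \ref{interior} now give
\[
\frac{\varphi_n}{\sigma_n}\to W:=\frac{1-\tan\theta}{1+\tan\theta}\qquad\mbox{and}\qquad\frac{\sigma_{n+1}}{\sigma_n}\to1\,.
\]
So $\varphi(s)/s\to W$, and the bounds on $\tan\theta$ give those on $W$.
\end{proofof}

The following computation of the law of $Z$ through $M_1$ and $M_2$ is in the manner of \cite{cap}.

\begin{proofof}{Theorem \ref{speed}}
Let $(P_n)$ be given by \eqref{second}. By Theorem \ref{path} and Lemma \ref{interior}, $X_t/t\to Z=\cot\theta\in(\rho^2,\lambda^{-2})$. By \eqref{second}, the only point of level $1$ above $P_1$ is the first sink. Also, for $n\geq1$, a point above $P_{n+1}$ has abscissa at most $P_n(1)$, so \emph{all} its parents are above $P_n$. Fix a rational $a\in(\lambda,1/\rho)$.

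Suppose that $\tan\theta>a^2$. By the mirror image of \eqref{trap}, $K_a$ has a point of level $1$ that is not a sink. Then the origin or a source is a maximizer, that is, $M_1\geq M_2$.

Conversely, suppose that the origin or a source is a maximizer. Starting from it, the proof of (ii) gives a chain in $K_a$ with one point on each level and no sink. Its point of level $1$ is below $P_1$, so by induction its point of level $n$ is below $P_n$. Hence $\tan\theta\geq a^2$.

Thus $\bP(M_1\geq M_2)$ lies between $\bP(Z<a^{-2})$ and $\bP(Z\leq a^{-2})$. By \eqref{geom},
\[
\bP(M_1\geq M_2)=\sum_{k\geq0}(1-\rho a)(\rho a)^k(\lambda/a)^k=\frac{\rho^{-1}-a}{\rho^{-1}-\lambda}\,.
\]
This is continuous in $a$, and the formula follows.
\end{proofof}

\subsection{Fluctuations of $\beta$-paths}\label{Sfluc}
By \eqref{trap}, it is enough to make property (iii) quantitative. We use an identity of Rains \cite{r}, in the way that Emrah, Janjigian and Sepp\"al\"ainen \cite{ejs} used it to bound exit points on the lattice.

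\begin{lemma}\label{moment}
For $u>0$ and $Y=(x,t)$,
\[
\bE\exp\Big(-\frac u2\big(H_a(Y)-L_{0,0}(Y)\big)\Big)\leq\exp\Big(-(\cosh u-1)\big(ae^{-u}x-a^{-1}e^{u}t\big)\Big)\,.
\]
\end{lemma}

\begin{proofof}{Lemma \ref{moment}}
All passage times are evaluated at $Y$. Rains' identity states that, for all $p,q>0$,
\begin{equation}\label{rains}
\bE\,(pq)^{-L_{p,q}}=\exp\big((1/q-p)x+(1/p-q)t\big)\,.
\end{equation}
To prove it, write $L_{p,q}=N_{\rm b}+N_{\rm r}$ as in \eqref{count}. The weight $(pq)^{-N_{\rm b}}$ changes the intensity of the sources from $p$ to $1/q$, with normalizing factor $e^{(1/q-p)x}$. The new model is stationary, so in it $N_{\rm r}$ is Poisson with mean $qt$. This gives the factor $e^{(1/p-q)t}$.

The half-turn of Lemma \ref{burke} preserves the number of lines and the lengths of chains. Hence $H_a-L_{0,0}$ has the same law as $L_{a,1/a}-L_{0,0}$. Put $b=e^u/a$ and $a'=ae^{-2u}$. By \eqref{max},
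\[
L_{a,b}-L_{a',b}\leq L_{a,b}-L_{0,b}=(L_{a,0}-L_{0,b})^+\leq L_{a,1/a}-L_{0,0}\,.
\]
By the Cauchy--Schwarz inequality, the expectation in the lemma is at most
\[
\big(\bE\, e^{-uL_{a,b}}\big)^{1/2}\big(\bE\, e^{uL_{a',b}}\big)^{1/2}\,.
\]
Since $ab=e^u$ and $a'b=e^{-u}$, \eqref{rains} shows that this product equals the stated bound.
\end{proofof}

\begin{proposition}\label{width}
Let $\delta\in(0,1/3)$ and let $I\subset(\lambda,1/\rho)$ be a compact interval. Almost surely, for all large integers $m$, all $a\in I\cap m^{-1}\bZ$ and all $Q\in K_a$ with $|Q|\geq m$,
\begin{equation}\label{close}
|Q(2)-a^2Q(1)|\leq|Q|^{1-\delta}\,.
\end{equation}
\end{proposition}

\begin{proofof}{Proposition \ref{width}}
The constants $c,C>0$ below depend only on $\lambda,\rho,\delta$ and $I$. Fix a rational $a\in I$, and let $J$ be the highest level of a maximizer on the axes. If the $j$-th source is a maximizer then $D\geq0$ there, so at least $j$ of the first $2j$ jumps of $D(\cdot,0)$ are upward. The same applies to sinks. Both walks have a downward bias, uniformly in $a\in I$, so $\bP(J\geq k)\leq Ce^{-ck}$.

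Every $Q\in K_a$ satisfies $H(Q)\leq J+L_{0,0}(Q)$. For a maximizer, this holds because $H(Q)\leq L(Q)$ and a line of ancestors of $Q$ contains at most $J$ sources or sinks. Any other $Q\in K_a$ precedes a maximizer on an axis, so $H(Q)\leq J$.

Suppose that $Q\in K_a$ violates \eqref{close} and $|Q|\geq m$, with $m$ large. Choose $Y=(x,t)$ with positive integer coordinates such that $Y^-:=Y-(1,1)\prec Q\prec Y$. Then $r:=|Y|\geq m$, and
\begin{equation}\label{bad}
|t-a^2x|\geq\tfrac12r^{1-\delta}\,,\qquad H(Y)-L_{0,0}(Y)\leq J+H(Y)-H(Y^-)\,.
\end{equation}

We bound the probability of \eqref{bad} for a fixed $Y$. By Lemma \ref{burke}, $H(Y)-H(Y^-)$ is the sum of two Poisson variables with means $a$ and $1/a$. So $J+H(Y)-H(Y^-)$ exceeds $r^\delta$ with probability at most $C\exp(-cr^\delta)$. If $a^2x-t\geq\frac12r^{1-\delta}$, take $u=\eta r^{-\delta}$, with $\eta=\eta(I)>0$ so small that $ae^{-u}x-a^{-1}e^ut\geq cr^{1-\delta}$. Lemma \ref{moment} and Markov's inequality give
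\[
\bP\big(H(Y)-L_{0,0}(Y)\leq r^\delta\big)\leq e^{\eta/2}\exp(-cr^{1-3\delta})\,.
\]
The case $t-a^2x\geq\frac12r^{1-\delta}$ follows by exchanging the axes.

Thus \eqref{bad} has probability at most $C\exp(-cr^\kappa)$, where $\kappa=\min\{\delta,1-3\delta\}>0$. The sum of these bounds over $|Y|\geq m$, over the $O(m)$ values of $a$, and over $m$ is finite. The Borel--Cantelli lemma completes the proof.
\end{proofof}

\begin{proofof}{Theorem \ref{fluctuation}}
Choose $\delta'\in(\delta,1/3)$, and apply Proposition \ref{width} with $\delta'$ to all intervals $I$ with rational endpoints. Let $(P_n)$ be a $\beta$-path. By Lemma \ref{interior}, $\alpha=\sqrt{\tan\theta}$ lies in the interior of such an interval, and $m=\lfloor P_n(2)\rfloor$ is of the same order as $|P_n|$.

For large $n$ take $a\in m^{-1}\bZ$ with $\alpha<a\leq\alpha+1/m$. By \eqref{trap} there is a point $Q\in K_a$ above $P_n$, and $|Q|\geq P_n(2)\geq m$. Writing $\arg$ for the polar angle, we get from \eqref{close}
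\[
\arg P_n<\arg Q\leq\arctan(a^2)+O(m^{-\delta'})=\theta+O(|P_n|^{-\delta'})\,.
\]
The lower bound is symmetric. Since $\delta'>\delta$, it follows that $\ang(P_n,V)\leq|P_n|^{-\delta}$ for all large $n$.
\end{proofof}

\end{document}
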